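\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\zo}{\zeta^{[2]}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The error term for long Dirichlet polynomials]{The sharp error term for averages of quadratic twists of long Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Lindel\"of Hypothesis, Conrey and Rodgers showed that the average of a Dirichlet polynomial of length $N<D^2$ over quadratic characters of conductor about $D$ equals the 0- and 1-swap terms of the CFKRS recipe, up to $O(D^{1/2+\epsilon}N^{1/4})$. We improve this error term. On the Riemann Hypothesis our bound is $O(D^{1/4+\epsilon}N^{3/8})$, and we prove that this is best possible for $N=D^\eta$, $1<\eta<2$, whenever there are at least two shifts. The lower bound comes from the 2-swap terms. For $\eta<8/5$ we also obtain a power saving without the Lindel\"of Hypothesis.
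\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This note determines the order of the error term in the theorem of Conrey and Rodgers \cite{CR} on the averages
$$
\mathcal S_A(D,N;\ell)=\sum_{d\ge1}\mu^2(2d)\Psi\Big(\frac dD\Big)\sum_{n\ge1}W\Big(\frac nN\Big)\frac{\tau_A(n)\chi_{8d}(n\ell)}{\sqrt n}.
$$
Here $\Psi$ and $W$ are smooth weights, and $\tau_A$ is the divisor function attached to a set $A$ of $k$ shifts. Ignoring $\epsilon$'s, their error term is $D(N\ell/D^2)^{1/4}$. Under the same hypothesis, Theorem \ref{thm:upper} gives
$$
D\,(N\ell/D^2)^{(2-\Theta)/4},\qquad \Theta:=\sup\{\Re\rho:\zeta(\rho)=0\}.
$$
The exponent is $3/8$ on the Riemann Hypothesis, and Theorem \ref{thm:lower} shows that $3/8$ cannot be increased for any $k\ge2$. Theorem \ref{thm:nolind} dispenses with the Lindel\"of Hypothesis, for every $k$, when $N<D^{8/5}$. We obtain no asymptotic formula for $N\ge D^2$.

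\subsection{Background}

The recipe of \cite{CFKRS} predicts a shifted moment of $L$-functions as a sum over subsets $U\subset A$, the shifts in $U$ being replaced by their negatives. For a polynomial of length $D^\eta$, the terms with $|U|\le\eta$ should form the main term. Conrey and Rodgers confirmed this for $\eta<2$ on the Lindel\"of Hypothesis, using the Poisson formula of Soundararajan \cite{Sou}. For $\ell=1$, \v Cech \cite{Ce1} recovered their theorem with the same error term, unconditionally if $k\le4$. He continued the multiple Dirichlet series $\sum_d\mu^2(2d)d^{-w}\prod_jL(s_j,\chi_{8d})$ by the convexity method of \cite{DGH}. In both proofs, sieving for squarefree $d$ confines the argument in effect to $\Re w>1/2$.

For low moments the squarefree condition has been treated more efficiently, by Young's recursion \cite{Yo,Son1} and in \v Cech's work on the first moment \cite{Ce2}. The latter extracts the factor $1/\zeta(2w)$ and passes the line $\Re w=1/2$ when $k=1$. It is the closest precedent for our upper bound, which begins in the same way.

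Two recent developments bear on our hypotheses. The preprint \cite{OAI} shows that no Dirichlet $L$-function vanishes in $\Re s>7/8$. This makes our exponent at least $9/32$ and supplies the hypothesis of Theorem \ref{thm:nolind}. Moreover, as reported in \cite{Son2}, Alp\"oge has announced a formalized proof of the Riemann Hypothesis for $\zeta$ and for Dirichlet $L$-functions. Granting it, Theorems \ref{thm:upper} and \ref{thm:lower} hold unconditionally with $\Theta=1/2$, and Theorem \ref{thm:nolind} is superseded. We state all hypotheses explicitly, so the proofs rely on neither work.

\section{Setup and results}

\subsection{Long Dirichlet polynomials}

Throughout, $\ell$ is odd and positive, $\Psi$ is smooth and supported in $[1,2]$, and $W$ is smooth on $[0,\infty)$ with bounded support. For a multiset $A$ of $k$ complex numbers put $A_s=\{\alpha+s:\alpha\in A\}$ and
$$
\mathcal L_A(s,\chi)=\prod_{\alpha\in A}L(s+\alpha,\chi)=\sum_{n\ge1}\frac{\tau_A(n)\chi(n)}{n^s}.
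$$
We write $\breve F(s)=\int_0^\infty F(x)x^{s-1}dx$ and $\zo(s)=(1-2^{-s})\zeta(s)$. With
$$
\mathcal M(B)=\sum_d\mu^2(2d)\Psi(d/D)\chi_{8d}(\ell)\mathcal L_B(\tfrac12,\chi_{8d}),
$$
we have for any $\sigma>0$
\begin{equation}\label{eq:mellin}
\mathcal S_A(D,N;\ell)=\frac1{2\pi i}\int_{(\sigma)}\breve W(s)N^s\mathcal M(A_s)\,ds.
\end{equation}

\subsection{The recipe}

The functional equation is $L(\frac12+u,\chi_{8d})=X_{8d}(\frac12+u)L(\frac12-u,\chi_{8d})$, where
$$
X_{8d}(\tfrac12+u)=\sqrt{2/\pi}\,\Big(\frac{\pi}{4d}\Big)^u\,\Gamma(\tfrac12-u)\sin(\tfrac\pi4+\tfrac{\pi u}2).
$$
For $B=\{\beta_1,\dots,\beta_k\}$ with $\Re\beta_i>0$, let
$$
\mathcal B^{(2d)}(B;\ell)=\sum_{\substack{(n,2d)=1\\ n\ell=\square}}\frac{\tau_B(n)}{\sqrt n},\qquad
\mathcal R(B;\ell)=\frac4{\pi^2}\sum_{\substack{n\text{ odd}\\ n\ell=\square}}\frac{\tau_B(n)}{\sqrt n}\prod_{p\mid n\ell}\frac p{p+1}.
$$
Each equals $Z(B)=\prod_{i\le j}\zo(1+\beta_i+\beta_j)$ times an Euler product that converges absolutely for $\Re\beta_i>-1/4$, and is continued accordingly.

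Let $B^U$ be $B$ with the elements of $U$ negated, and let $\Sigma U$ be the sum of the elements of $U$. The $j$-swap term has a discrete and a continuous form:
\begin{align*}
R_j^\sharp(B)&=\sum_{(d,\ell)=1}\mu^2(2d)\Psi\Big(\frac dD\Big)\sum_{\substack{U\subset B\\|U|=j}}\mathcal B^{(2d)}(B^U;\ell)\prod_{u\in U}X_{8d}(\tfrac12+u),\\
R_j(B)&=\sum_{\substack{U\subset B\\|U|=j}}\breve\Psi(1-\Sigma U)D^{1-\Sigma U}\,\mathcal R(B^U;\ell)\prod_{u\in U}X_8(\tfrac12+u).
\end{align*}
These are symmetric in $B$, so the simple poles of the summands along $\beta_i=\beta_{i'}$ cancel (see the appendix of \cite{CR}). The error term of \cite{CR} is
$$
\mathcal E_A(D,N;\ell)=\mathcal S_A(D,N;\ell)-\frac1{2\pi i}\int_{(1/10)}\breve W(s)N^s\big(R_0^\sharp(A_s)+R_1^\sharp(A_s)\big)\,ds.
$$

\subsection{Statement of results}

By the Lindel\"of Hypothesis we mean the bound $L(\frac12+it,\chi)\ll(q(2+|t|))^\epsilon$ for real primitive $\chi$ of conductor $q\ge1$. The number $k$ is fixed and $D$ is a large real number.

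\begin{theorem}\label{thm:upper}
Assume the Lindel\"of Hypothesis. Let $N\ge1$, and let the elements of $A$ have real parts $\ll1/\log D$ and imaginary parts $\ll N$. Then for any $\epsilon>0$,
$$
\mathcal E_A(D,N;\ell)\ll D^{\Theta/2}(N\ell)^{(2-\Theta)/4}(DN\ell)^\epsilon.
$$
If $k\le4$ and the imaginary parts are $\ll1$, this holds with no hypothesis. On the Riemann Hypothesis the bound reads $D^{1/4+\epsilon}(N\ell)^{3/8+\epsilon}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that $W$ is constant near $0$ and that neither $W$ nor $\Psi$ vanishes identically. Let $N=D^\eta$ with $\eta$ fixed.
\begin{enumerate}
\item[(i)] If $\frac23(1+\Theta)<\eta<2$, then for every $A\in(i\mathbb R)^2$,
$$\mathcal E_A(D,N;1)=\Omega(D^{1/4}N^{3/8}).$$
\item[(ii)] Let $k\ge2$ and $1<\eta<2$. Assume the Riemann Hypothesis, and if $k\ge5$ the Lindel\"of Hypothesis. Then for almost every $A\in(i\mathbb R)^k$,
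$$
\limsup_{D\to\infty}\frac{\log|\mathcal E_A(D,N;1)|}{\log D}=\frac14+\frac{3\eta}8.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nolind}
Suppose that no $L$-function of a real character vanishes in $\Re s>7/8$. Let $k$ be arbitrary, and let the elements of $A$ have real parts $\ll1/\log D$ and imaginary parts $\ll1$. Then for $D\le N\le D^{8/5}$ and any $\epsilon>0$,
$$
\mathcal E_A(D,N;\ell)\ll D^{1+\epsilon}\ell^{1/4+\epsilon}(N^5/D^8)^{1/24}.
$$
\end{theorem}

Theorem \ref{thm:upper} will follow from a formula for moments to the right of the critical line. For $\sigma<1/4$ and $\ell=1$, a formula of this kind appears in \cite{Ce1}.

\begin{prop}\label{prop:moment}
Either assume the Lindel\"of Hypothesis and put $\nu=0$, or let $k\le4$ and put $\nu=1$. Fix $0<\sigma\le(2-\Theta)/4$ and a sufficiently small $\epsilon>0$. Suppose that $T\ge2$ and
\begin{equation}\label{eq:shifts}
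|\Re\alpha|\le\epsilon,\qquad|\Im\alpha|\le T\qquad(\alpha\in A).
\end{equation}
Then, with $C$ depending only on $k$,
$$
\mathcal M(A_\sigma)=R_0(A_\sigma)+R_1(A_\sigma)+O\big(D^{1-2\sigma}\ell^\sigma T^\nu(D\ell T)^{C\epsilon}\big).
$$
The dependence on $\Psi$ is through a factor $\max_{j\le j_0}\|\Psi^{(j)}\|_\infty$ with $j_0$ fixed.
\end{prop}

The continuation of $R_1$ needed in this statement is part of Lemma \ref{lem:squares}.

\section{Preliminaries}

\subsection{Conventions and known estimates}

From now on $\epsilon$ is small and $A$ satisfies \eqref{eq:shifts}. Put $\br s=2+|s|$. We write $F\preceq G$ for $F\ll(DN\ell T)^{C\epsilon}G$ with $C=C(k)$, omitting $N$ in statements where it does not occur.

The letter $m$ always denotes a squarefree integer of either sign. We let $\psi_m$ be the primitive character with $\psi_m(n)=(\frac mn)$ for odd $n>0$. In both cases of Proposition \ref{prop:moment},
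\begin{equation}\label{eq:mom}
\sum_{|m|\le Y}|L(s,\psi_m)|^k\ll Y^{1+\epsilon/2}\br s^{\nu+\epsilon}\qquad(\tfrac12\le\Re s\le1-\epsilon).
\end{equation}
For $k\le4$ this is Heath-Brown's fourth moment bound \cite[Theorem 2]{HB}, together with the convexity bound for $\zeta$. We also use the estimate $1/\zeta(s)\ll\br s^\epsilon$, valid in any fixed half-plane strictly to the right of $\Theta$ (argue as in \cite[\S14.2]{Ti}).

\subsection{The two forms of the main term}

Define $E_p^\pm(B)$ by
$$
E_p^+(B)\pm E_p^-(B)=\prod_{\beta\in B}(1\mp p^{-1/2-\beta})^{-1}.
$$
Local factors at odd primes will take three forms, which we always list in this order: $p\nmid\ell$; $\ord_p\ell$ even and positive; $\ord_p\ell$ odd. In these three cases put
$$
\rho_p(B;w)=E_p^+(B)+p^{-w},\qquad E_p^+(B),\qquad E_p^-(B).
$$
Where the series converge absolutely, multiplicativity gives
\begin{gather}
\sum_{(d,\ell)=1}\frac{\mu^2(2d)}{d^w}\mathcal B^{(2d)}(B;\ell)=\prod_{p>2}\rho_p(B;w),\label{eq:gen}\\
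\mathcal R(B;\ell)=\frac12\prod_{p>2}\Big(1-\frac1p\Big)\rho_p(B;1).\label{eq:Rprod}
\end{gather}

\begin{lemma}\label{lem:convert}
For $j=0,1$ and $\Re s=4\epsilon$,
$$R_j^\sharp(A_s)-R_j(A_s)\preceq D^{\Theta/2}T^{1/2}\br s.$$
On the Lindel\"of Hypothesis, $T^{1/2}$ may be replaced by $T^{(1-\Theta)/2}$.
\end{lemma}

\begin{proof}
Replace each $\alpha_r$ by $\alpha_r+r\xi$. Two shifts coincide for at most $\binom k2$ values of $\xi$, and some circle about $0$ of radius at most $\epsilon/k$ has distance $\gg_\epsilon1$ from all these values. By the maximum principle we may therefore assume that the shifts are $\gg_\epsilon1$ apart, with $|\Re\alpha|\le2\epsilon$.

Let $B=(A_s)^U$ with $|U|=j$, and let $u=\Sigma U$. Then $Z(B)$ and $X_8(\frac12+u)$ are $\ll(T\br s)^{O(\epsilon)}$. The product \eqref{eq:gen} is $Z(B)\zo(w)/\zo(2w)$ times an Euler product. For $\Re w\ge1/4$ the factors of the latter are $1+O(p^{-6/5})$ if $p\nmid\ell$, and $O(1)$ otherwise.

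Integrate \eqref{eq:gen} against $X_8(\frac12+u)\breve\Psi(w-u)D^{w-u}/2\pi i$ on $\Re w=2$. This gives the term $U$ of $R_j^\sharp$. Now move to $\Re w=\Theta/2+\epsilon$. By \eqref{eq:Rprod}, the residue at $w=1$ is the term $U$ of $R_j$. On the new line $\zeta(w)\ll\br w^{1/2}$, and on the Lindel\"of Hypothesis $\zeta(w)\ll\br w^{(1-\Theta)/2+\epsilon}$. The lemma follows from the decay of $\breve\Psi$.
\end{proof}

\subsection{Soundararajan's summation formula}

For odd $q>0$ let
$$
L_q(w)=\sum_{d\ge1\text{ odd}}\Big(\frac{8d}q\Big)d^{-w},\qquad g_z(q)=\prod_{p\mid q}(1-p^{-z})^{-1}.
$$
Separating the square part of $d$, we find for $\Re w>1$ that
\begin{equation}\label{eq:sqfree}
\sum_d\mu^2(2d)\frac{\chi_{8d}(q)}{d^w}=\frac{g_{2w}(q)L_q(w)}{\zo(2w)}.
\end{equation}
Define $\lambda_m(q;w)$ to be multiplicative in $q$, with
$$
\lambda_m(p^a;w)=\begin{cases}
(\frac mp)\,p^{1/2-w}(1-p^{2w-2})&a\text{ odd},\\
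1-p^{-1}&a\ge2\text{ even},\ p\nmid m,\\
1-p^{1-2w}&a\ge2\text{ even},\ p\mid m.
\end{cases}
$$
For $\Re w\le3/2$ we have
\begin{equation}\label{eq:lambda}
\lambda_m(q;w)\ll q^{\max(0,1/2-\Re w)+\epsilon}.
\end{equation}
Let $\gamma_\pm(w)=\frac12\pi^{w-1}\Gamma(1-w)(\sin\frac{\pi w}2\pm\cos\frac{\pi w}2)$, and put
$$
c_m(w)=\gamma_{\operatorname{sgn}m}(w)\,\zeta(2-2w)\times\begin{cases}1&m\text{ even},\\2^{2w-1}-1&m\text{ odd}.\end{cases}
$$
These functions grow polynomially in vertical strips. In $\Re w<2$ they have at most simple poles at $w=\frac12$ and $w=1$, and $c_1$ is regular at $\frac12$.

\begin{lemma}\label{lem:poisson}
For $\Re w<0$ we have $L_q(w)=\sum_mc_m(w)|m|^{w-1}\lambda_m(q;w)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth and supported in $[1,2]$, and put $\tilde\Phi(y)=\int\Phi(x)(\cos2\pi xy+\sin2\pi xy)\,dx$. By \cite[Lemmas 2.3 and 2.6]{Sou},
$$
\sum_{d\text{ odd}}\Big(\frac{8d}q\Big)\Phi\Big(\frac dx\Big)=\frac x{2q}\sum_{j\in\mathbb Z}(-1)^jG_j(q)\tilde\Phi\Big(\frac{jx}{2q}\Big).
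$$
Here $G_0(q)=\phi(q)1_{q=\square}$, and $G_j$ is multiplicative. If $p^r\,\|\,j$ and $a\ge1$, then $G_j(p^a)$ equals $\phi(p^a)$ for even $a\le r$, equals $-p^r$ for even $a=r+1$, equals $(\frac{j/p^r}p)p^{r+1/2}$ for odd $a=r+1$, and is zero otherwise.

Move the term $j=0$ to the left and integrate against $x^{-w-1}dx$ over $(0,\infty)$. The left side gives $\breve\Phi(w)L_q(w)$. Since $\int_0^\infty\tilde\Phi(\pm y)y^{-w}dy=2^w\gamma_\pm(w)\breve\Phi(w)$, we obtain
$$
L_q(w)=q^{-w}\sum_{j\ne0}(-1)^j\gamma_{\operatorname{sgn}j}(w)G_j(q)|j|^{w-1}.
$$
Write $j=mv^2$. The sum over $v\ge1$ is an Euler product, which we divide by $\zeta(2-2w)$. The prime $2$ then contributes the last factor of $c_m$. A prime with $p^a\,\|\,q$ contributes
$$
(1-p^{2w-2})\,p^{-aw}\sum_{e\ge0}G_{mp^{2e}}(p^a)\,p^{e(2w-2)}=\lambda_m(p^a;w),
$$
by the values above. All other primes contribute $1$.
\end{proof}

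\subsection{An outline of the proof}

For $\Theta/2<b<1$ put
$$
\mathcal I_b[H]=\frac1{2\pi i}\int_{(b)}\breve\Psi(w)D^w\frac{H(w)}{\zo(2w)}\,dw.
$$
Apply Mellin inversion to \eqref{eq:sqfree} and cross the possible pole at $w=1$. This gives
$$
\sum_d\mu^2(2d)\Psi(d/D)\chi_{8d}(q)=e_0(q)+e_1(q)+e_*(q),
$$
where
\begin{gather*}
e_0(q)=1_{q=\square}\,\frac4{\pi^2}\breve\Psi(1)D\prod_{p\mid q}\frac p{p+1},\qquad
e_1(q)=\mathcal I_b\big[g_{2w}(q)c_1(w)\lambda_1(q;w)\big],\\
e_*(q)=\mathcal I_b\big[g_{2w}(q)\big(L_q(w)-c_1(w)\lambda_1(q;w)\big)\big].
\end{gather*}
None of these depends on $b$. For large $\Re s$ we thus have
$$
\mathcal M(A_s)=\mathcal M^0(s)+\mathcal M^1(s)+\mathcal M^*(s),\qquad
\mathcal M^\bullet(s)=\sum_{n\text{ odd}}\frac{\tau_A(n)e_\bullet(n\ell)}{n^{1/2+s}}.
$$
Directly from the definitions, $\mathcal M^0(s)=R_0(A_s)$. In Section \ref{sec:squares} we show that $\mathcal M^1$ produces the 1-swap terms. In Section \ref{sec:rest} we bound
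$$
\mathcal S_A^*(D,N;\ell)=\sum_{n\text{ odd}}W\Big(\frac nN\Big)\frac{\tau_A(n)e_*(n\ell)}{\sqrt n}
$$
by interpolating between $\Re w>1$ and $\Re w<0$. The poles of $g_{2w}$ on $\Re w=0$ stand in the way. We therefore replace $g_{2w}$ by $g_z$, and set $z=2w$ only after interpolating.

\section{Off-diagonal terms}

\subsection{Evaluating $\mathcal M^1$}\label{sec:squares}

Let
$$
\mathcal D(s,w)=\sum_{n\text{ odd}}\frac{\tau_A(n)}{n^{1/2+s}}\,g_{2w}(n\ell)\lambda_1(n\ell;w).
$$

\begin{lemma}\label{lem:squares}
The function $\mathcal M^1(s)$ continues holomorphically to $\Re s\ge4\epsilon$, and $R_1(A_s)$ to $4\epsilon\le\Re s\le2/5$, both with polynomial growth. Let $s$ lie in this strip, and fix $b>\Theta/2$ with $\frac12+2\epsilon\le b+\Re s\le1-2\epsilon$. Then
$$
\mathcal M^1(s)-R_1(A_s)\ll D^b\ell^{\max(0,1/2-b)+\epsilon}(T\br s)^k.
$$
If \eqref{eq:mom} holds, the last exponent may be replaced by $\nu+\epsilon$.
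\end{lemma}

\begin{proof}
Put $E^\pm=E_p^\pm(A_s)$ and $\lambda=p^{1/2-w}-p^{w-3/2}$. In our three cases, the Euler factor $\mathcal D_p$ satisfies
\begin{equation}\label{eq:Dp}
(1-p^{-2w})\mathcal D_p=\begin{cases}
(1-\frac1p)E^++\lambda E^-+p^{-1}-p^{-2w},\\
(1-\frac1p)E^++\lambda E^-,\\
(1-\frac1p)E^-+\lambda E^+.
\end{cases}
\end{equation}
Suppose that $\frac14\le\Re w\le1$, $\Re s\ge2\epsilon$ and $\Re(s+w)\ge\frac12+2\epsilon$. Then $\mathcal D_p=1+\tau_A(p)p^{-s-w}+O(p^{-1-\epsilon})$ for $p\nmid\ell$. Hence in this region
$$
\mathcal D(s,w)=\mathcal G(s,w)\prod_{\alpha\in A}\zo(s+w+\alpha),
$$
where $\mathcal G\ll\ell^{\max(0,1/2-\Re w)+\epsilon}$ is an absolutely convergent Euler product.

The formula $\mathcal M^1(s)=\mathcal I_{1-2\epsilon}[c_1(w)\mathcal D(s,w)]$ now continues $\mathcal M^1$. Move the contour to $\Re w=b$. The new integral obeys the stated bounds, and we cross only the poles $w=1-s-\alpha$. We claim that their residues sum to $R_1(A_s)$ when $\Re s\le1/5$. The choice $b=\frac12+\epsilon$ then continues $R_1(A_s)$ to the whole strip, and the lemma follows.

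The claim is the comparison of Euler products in \cite[Section 5.1]{CR}, and we include a short proof. By continuity we may take the shifts to be distinct. Let $u=s+\alpha$, $w=1-u$ and $B=(A_s)^{\{u\}}$. The functional equation $\Gamma(u)\zeta(2u)=\pi^{2u-1/2}\Gamma(\frac12-u)\zeta(1-2u)$ gives
$$
c_1(1-u)=X_8(\tfrac12+u)\zo(1-2u).
$$
So we must show that
\begin{equation}\label{eq:identity}
\frac{\zo(1-2u)}{\zo(2-2u)}\operatorname*{Res}_{w=1-u}\mathcal D(s,w)=\mathcal R(B;\ell).
\end{equation}
Put $x=p^{-1/2-u}$ and $y=p^{-1/2+u}$. Then $xy=1/p$, $\lambda=y-x$ and $p^{-2w}=y^2/p$. Since $1-\frac1p\pm\lambda=(1\mp x)(1\pm y)$, we have
$$
(1-\tfrac1p\pm\lambda)(E^+\pm E^-)=(1-y^2)\big(E_p^+(B)\pm E_p^-(B)\big).
$$
Adding and subtracting these two equations turns \eqref{eq:Dp}, in each case, into
$$
(1-p^{2u-2})\mathcal D_p=(1-p^{2u-1})\rho_p(B;1).
$$
As $\zo$ has residue $\frac12$, the two sides of \eqref{eq:identity} agree factor by factor, by \eqref{eq:Rprod}. Both products converge absolutely once $\zo(1-2u)\prod_{\alpha'\ne\alpha}\zo(1+\alpha'-\alpha)$ is removed. This proves \eqref{eq:identity}.
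\end{proof}

We record two unconditional consequences for $T\ll1$. By subtraction, $\mathcal M^*$ is holomorphic with polynomial growth for $\Re s\ge4\epsilon$. Taking $b=\frac12+\epsilon$ gives
\begin{equation}\label{eq:Mstar}
\mathcal M(A_s)-R_0(A_s)-R_1(A_s)-\mathcal M^*(s)\preceq D^{1/2}\br s^k\qquad(\Re s=4\epsilon).
\end{equation}
Together with \eqref{eq:mellin} and Lemma \ref{lem:convert}, this shows that
\begin{equation}\label{eq:Estar}
\mathcal E_A(D,N;\ell)-\mathcal S_A^*(D,N;\ell)\preceq D^{1/2}.
\end{equation}

\subsection{Bounding $\mathcal S^*$}\label{sec:rest}

\begin{lemma}\label{lem:rest}
Assume \eqref{eq:mom} and fix $\Theta/2<b<1$. For $N\ge1$,
$$
\mathcal S_A^*(D,N;\ell)\preceq D^b(N\ell)^{(1-b)/2}T^\nu.
$$
The constant depends on $W$ only through its support and finitely many derivatives.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Remove from $n$ the product $r$ of those $p^a\,\|\,n$ for which $a\ge2$ or $p\mid\ell$. Each such $r$ is a squarefull number times a divisor of $\ell$, so $\sum_{r\ll N}|\tau_A(r)|r^{-1/2}\preceq1$. After a smooth dyadic partition of unity, it suffices to bound
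$$
S=\sum_{(n,2h)=1}\mu^2(n)V\Big(\frac nM\Big)\frac{\tau_A(n)}{\sqrt n}e_*(nh).
$$
Here $h=r\ell$, $1\le M\ll N/r$, and $V$ is supported in $[\frac12,2]$ with $V^{(j)}\ll_j1$.

\textbf{Step 2.} Let $z$ be a parameter with $\Re z\ge\frac12$. All estimates will be uniform in $z$. Define
\begin{align*}
F(w)&=\sum_{(n,2h)=1}\mu^2(n)V\Big(\frac nM\Big)\frac{\tau_A(n)}{\sqrt n}g_z(nh)L_{nh}(w),\\
P_m(\xi,y)&=\sum_{(n,2h)=1}\mu^2(n)V\Big(\frac nM\Big)\frac{\tau_A(n)\psi_m(n)}{n^\xi}\prod_{p\mid n}\frac{1-p^{-y}}{1-p^{-z}}.
\end{align*}
By \eqref{eq:sqfree} and Lemma \ref{lem:poisson},
\begin{equation}\label{eq:two}
F=\sum_dF_d^+\quad(\Re w>1),\qquad F=\sum_mF_m^-\quad(\Re w<0),
\end{equation}
where $d$ runs over odd squarefree positive integers and
\begin{align*}
F_d^+(w)&=\zo(2w)\frac{\chi_{8d}(h)}{d^w}P_{2d}(\tfrac12,2w)\prod_{p\mid h}\frac{1-p^{-2w}}{1-p^{-z}},\\
F_m^-(w)&=c_m(w)|m|^{w-1}g_z(h)\lambda_m(h;w)P_m(w,2-2w).
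\end{align*}
Moreover $S=\mathcal I_b[(F-F_1^-)|_{z=2w}]$. The value $z=2w$ is allowed because $2b>\Theta\ge\frac12$.

\textbf{Step 3.} For $\Re y\ge-2\epsilon$ we have
$$
\prod_{p\nmid2h}\Big(1+\frac{\tau_A(p)\psi_m(p)}{p^v}\,\frac{1-p^{-y}}{1-p^{-z}}\Big)=\frac{\mathcal L_A(v,\psi_m)}{\mathcal L_A(v+y,\psi_m)}\,\mathcal H(v).
$$
For $\Re v\ge\frac12+4\epsilon$, the Euler factors of $\mathcal H$ are $1+O(p^{-1-\epsilon})$ if $p\nmid2h$, and $O(1)$ otherwise. This is where $\Re z\ge\frac12$ is used. Thus $\mathcal H$ is holomorphic and $\ll h^\epsilon$ there, and
\begin{equation}\label{eq:P}
P_m(\xi,y)=\frac1{2\pi i}\int_{(2)}\breve V(v-\xi)M^{v-\xi}\frac{\mathcal L_A(v,\psi_m)}{\mathcal L_A(v+y,\psi_m)}\mathcal H(v)\,dv.
\end{equation}
If $\Re y\ge1$, the denominator is $\gg1$. For $m\ne1$ we may then move to $\Re v=\frac12+4\epsilon$. H\"older's inequality and \eqref{eq:mom} give, for $|\Re\xi|\le2$,
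\begin{equation}\label{eq:Pbound}
\sum_{|m|\le Y,\ m\ne1}|P_m(\xi,y)|\preceq Y^{1+\epsilon/2}M^{1/2-\Re\xi}\,T^\nu\br\xi^2.
\end{equation}

\textbf{Step 4.} The function $G=F-F_1^-$ is a finite sum over $n$. In the strip $-\epsilon\le\Re w\le1+\epsilon$ it therefore has polynomial growth, and it is holomorphic apart from a possible simple pole at $w=1$.

On $\Re w=1+\epsilon$, use the first expansion in \eqref{eq:two} and apply \eqref{eq:Pbound} to dyadic ranges of $d$. Bound $F_1^-$ by \eqref{eq:lambda} and the trivial estimate $P_1(w,2-2w)\preceq1$. This gives $G\preceq T^\nu\br w^{O(1)}$.

On $\Re w=-\epsilon$ we have $G=\sum_{m\ne1}F_m^-$. Here \eqref{eq:lambda} and \eqref{eq:Pbound} give $G\preceq(Mh)^{1/2}T^\nu\br w^{O(1)}$.

The Phragm\'en--Lindel\"of principle, applied to $(w-1)G(w)$, now yields
$$
G(w)\preceq(Mh)^{(1-b)/2}T^\nu\br w^{O(1)}\qquad(\Re w=b).
$$
This is uniform in $z$, so at each point of the line we may take $z=2w$. Since $Mh\ll N\ell$, the lemma follows.
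\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Let $C$ be the constant implicit in the sign $\preceq$ of Lemma \ref{lem:rest}. It does not depend on $b$, and we take $b=1-2\sigma+2(C+1)\epsilon$. Let $\sum_{N=1,2,4,\dots}V_0(n/N)=1$ be a smooth partition of unity for $n\ge1$. Then $\mathcal M^*(s)=\sum_NN^{-s}\mathcal S_A^*(D,N;\ell)$, with the weight $W(x)=x^{-s}V_0(x)$.

By Lemma \ref{lem:rest} this series converges locally uniformly for $\Re s>\sigma-\epsilon$, and $\mathcal M^*(\sigma)\preceq D^{1-2\sigma}\ell^\sigma T^\nu$. Lemma \ref{lem:squares}, with the same $b$, gives this bound for $\mathcal M^1(\sigma)-R_1(A_\sigma)$ as well, because $\frac12-b\le\sigma$. The weight $\Psi$ has entered only through the decay of $\breve\Psi$ to a fixed order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
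Take $\sigma=(2-\Theta)/4$ in \eqref{eq:mellin}. At $s=\sigma+it$ apply Proposition \ref{prop:moment} to the set $A_{it}$, with $T+|t|$ in place of $T$. The error terms contribute $\preceq D^{\Theta/2}(N\ell)^\sigma T^\nu$, and $T^\nu\ll1$ in both cases of the theorem.

In the main terms move to $\Re s=4\epsilon$, replace $R_j$ by $R_j^\sharp$, and move to $\Re s=1/10$. By Lemma \ref{lem:convert} the replacement costs $\preceq D^{\Theta/2}N^{(1-\Theta)/2}$. This is acceptable since $(1-\Theta)/2\le\sigma$.
\end{proof}

\section{The 2-swap terms}

We now prove Theorem \ref{thm:lower}. Fix $A=\{\alpha_1,\alpha_2\}\subset i\mathbb R$.

\subsection{Two shifts}

Let $B=\{\beta_1,\beta_2\}$ and $x_i=p^{-1/2-\beta_i}$. Then $E_p^+(B)$ and $E_p^-(B)$ are $1+x_1x_2$ and $x_1+x_2$, each divided by $(1-x_1^2)(1-x_2^2)$. By \eqref{eq:Rprod},
\begin{equation}\label{eq:R2}
\mathcal R(B;\ell)=\frac{Z(B)\,\mathcal C(B;\ell)}{\zo(2+2\beta_1+2\beta_2)},\qquad\mathcal C(B;\ell)=\frac12\prod_{p>2}\Big(1-\frac1p\Big)C_p,
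\end{equation}
where in our three cases
$$
C_p=1+\frac{(1-x_1^2)(1-x_2^2)}{p(1+x_1x_2)},\qquad1,\qquad\frac{x_1+x_2}{1+x_1x_2}.
$$
For $\Re\beta_i\ge-2/5$ the product $\mathcal C$ converges absolutely and is $\ll\ell^\epsilon$.

The next lemma amounts to a twisted second moment. Sharper results on the second moment are known \cite{Son1}, but what we need follows quickly from Proposition \ref{prop:moment}.

\begin{lemma}\label{lem:second}
For all $N>0$,
$$
\mathcal S_A^*(D,N;\ell)=\frac1{2\pi i}\int_{(4\epsilon)}\breve W(s)N^sR_2(A_s)\,ds+O\big(D^{(2+\Theta)/4+O(\epsilon)}N^{4\epsilon}\ell\big).
$$
\end{lemma}

\begin{proof}
Let $\sigma=(2-\Theta)/4-\epsilon$ and $\Delta_{A,\Psi}(s)=\mathcal M(A_s)-\sum_{j\le2}R_j(A_s)$. By \eqref{eq:R2}, $\Delta_{A,\Psi}$ is meromorphic with polynomial growth in $|\Re s|\le\sigma$. Its poles there lie on the imaginary axis, and are removed on multiplying by a polynomial that depends only on $A$.

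On $\Re s=\sigma$, Proposition \ref{prop:moment} and a direct estimate of $R_2$ from \eqref{eq:R2} give $\Delta_{A,\Psi}\ll D^{1-2\sigma+O(\epsilon)}\ell\br s^{O(1)}$.

Put $v=2s+\alpha_1+\alpha_2$ and $\Psi_v(x)=x^{-v}\Psi(x)$. Apply the functional equation to both $L$-functions, and match each $U$ with its complement. We obtain
$$
\Delta_{A,\Psi}(s)=D^{-v}X_8(\tfrac12+s+\alpha_1)X_8(\tfrac12+s+\alpha_2)\,\Delta_{-A,\Psi_v}(-s).
$$
Hence $\Delta_{A,\Psi}\ll D^{1+O(\epsilon)}\ell\br s^{O(1)}$ on $\Re s=-\sigma$. By Phragm\'en--Lindel\"of, $\Delta_{A,\Psi}\ll D^{1-\sigma+O(\epsilon)}\ell\br s^{O(1)}$ on $\Re s=4\epsilon$. By \eqref{eq:Mstar} the same bound holds for $\mathcal M^*(s)-R_2(A_s)$, and Mellin inversion completes the proof.
\end{proof}

\subsection{Oscillation}

Let $N=D^\eta$ with $\frac23(1+\Theta)<\eta<2$, and put $\vartheta=\frac14+\frac{3\eta}8$. Note that $\vartheta>(2+\Theta)/4>\frac12$. For $A'=\{\alpha_3,\dots,\alpha_k\}$, which may be empty, define
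$$
f_D(\alpha_3,\dots,\alpha_k)=\mathcal S^*_{A\cup A'}(D,N;1)=\sum_{r\text{ odd}}\frac{\tau_{A'}(r)}{\sqrt r}\,\mathcal S_A^*(D,N/r;r).
$$
This is a Dirichlet polynomial in $\alpha_3,\dots,\alpha_k$, so it is defined for all complex values of these variables.

\begin{lemma}\label{lem:omega}
If $\beta$ is a sufficiently large constant, then $f_D(\beta,\dots,\beta)=\Omega(D^\vartheta)$.
\end{lemma}

\begin{proof}
Let $A'=\{\beta,\dots,\beta\}$ with $\beta\ge2$. Write $w=1-2s-\alpha_1-\alpha_2$ and $\gamma=\alpha_1-\alpha_2$. By Lemma \ref{lem:second} and \eqref{eq:R2},
$$
f_D(\beta,\dots,\beta)=D^{1-\alpha_1-\alpha_2}\,\Phi(D^{2-\eta})+o(D^\vartheta),
$$
where
\begin{align*}
\Phi(x)&=\frac1{2\pi i}\int_{(4\epsilon)}\frac{H(s)K(s)}{\zo(2w)}x^{-s}\,ds,\\
H(s)&=\breve W(s)\breve\Psi(w)\zo(w)\zo(w+\gamma)\zo(w-\gamma)\prod_{\alpha\in A}X_8(\tfrac12+s+\alpha),\\
K(s)&=\sum_{r\text{ odd}}\frac{\tau_{A'}(r)}{r^{1/2+s}}\,\mathcal C(-A_s;r).
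\end{align*}
We claim that $HK/\zo(2w)$ has a pole in the strip $\frac14\le\Re w\le\frac38$, that is, $\frac5{16}\le\Re s\le\frac38$.

Count zeros in this strip up to height $J$, with multiplicity. By the Bohr--Landau theorem \cite[\S9.15]{Ti} and the functional equation, only $O(J)$ zeros $\rho$ of $\zeta$ up to height $J$ have $0<\Re\rho<1$ and $|\Re\rho-\frac12|\ge\frac18$. So $\zo(2w)$ has $\gg J\log J$ zeros in the strip, while the zeta factors of $H$ have $O(J)$. The functions $s\breve W(s)$ and $\breve\Psi(w)$ are nonzero entire functions of exponential type, so they too have $O(J)$ zeros. The factors $X_8$ have none. Hence $H/\zo(2w)$ has a pole $s_0$ in the strip, and $s_0$ does not depend on $\beta$.

Next we check that $\mathcal C(-A_{s_0};1)\ne0$. With $y=p^{-w}$ we have $|y|<1$ and
$$
p(1+y)C_p=p(1+y)+(1-yp^\gamma)(1-yp^{-\gamma}).
$$
As $\gamma$ is purely imaginary, the right side is a real monic quadratic in $y$ with constant term $p+1$. It is positive on $(-1,1)$, and any nonreal root has modulus $\sqrt{p+1}$. Thus every $C_p$ is nonzero. Since $K(s_0)\to\mathcal C(-A_{s_0};1)$ as $\beta\to\infty$, the claim holds for large $\beta$.

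The function $HK/\zo(2w)$ is holomorphic and rapidly decreasing in $0<\Re s<\frac14$, so it equals $\breve\Phi(s)$ there. Suppose that $\Phi(x)=o(x^{-3/8})$ as $x\to\infty$. Then $\breve\Phi$ is holomorphic in $0<\Re s<\frac38$, and it is $o((\frac38-\Re s)^{-1})$ as $\Re s\uparrow\frac38$. This contradicts the pole at $s_0$. So $\Phi(x)=\Omega(x^{-3/8})$, and the lemma follows because $1-\frac38(2-\eta)=\vartheta$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:lower}}

Part (i), and the lower bound in (ii) for $k=2$, follow from \eqref{eq:Estar} and Lemma \ref{lem:omega} with $A'$ empty. The upper bound in (ii) is Theorem \ref{thm:upper}.

Let $k\ge3$. By Fubini's theorem we may keep $\alpha_1,\alpha_2$ fixed. Suppose the upper limit is less than $\vartheta$ for a set of $A'=\{it_3,\dots,it_k\}$ of positive measure. By \eqref{eq:Estar} and countable additivity, there are $\delta>0$, $D_0$, and a bounded set $\mathcal T\subset\mathbb R^{k-2}$ of positive measure such that
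$$
|f_D(it)|\le D^{\vartheta-\delta}\qquad(t\in\mathcal T,\ D\ge D_0).
$$
For all $t\in\mathbb R^{k-2}$, Lemma \ref{lem:rest} with $b=\frac14+\epsilon$ gives $f_D(it)\ll D^{\vartheta+O(\epsilon)}(2+|t|)^2$.

Now $f_D$ is bounded and holomorphic on the product of the right half-planes. The Poisson inequality, applied in each variable, gives
\begin{align*}
\log|f_D(\beta,\dots,\beta)|&\le\int_{\mathbb R^{k-2}}\log|f_D(it)|\prod_{j=3}^k\frac{\beta\,dt_j}{\pi(\beta^2+t_j^2)}\\
&\le(\vartheta-\omega\delta+O(\epsilon))\log D+O_\epsilon(1),
\end{align*}
where $\omega>0$ is the Poisson measure of $\mathcal T$. For small $\epsilon$ this contradicts Lemma \ref{lem:omega}.\qed

\section{Removing the Lindel\"of Hypothesis}

Finally we prove Theorem \ref{thm:nolind}. Here $T\ll1$, and we keep the notation of the proof of Lemma \ref{lem:rest}. Nothing in that proof before \eqref{eq:Pbound} used \eqref{eq:mom}.

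\subsection{A substitute for \eqref{eq:Pbound}}

Put $\kappa=\kappa(\sigma)=3(1-\sigma)/(2-\sigma)$. By \cite[Theorem 3]{HB}, the functions $L(s,\psi_m)$ with $|m|\le Y$ and $m\ne1$ have in total
\begin{equation}\label{eq:density}
\ll(YJ)^{\epsilon/10}\,Y^{\kappa}J^{(3-2\sigma)/(2-\sigma)}
\end{equation}
zeros with real part at least $\sigma>\frac12$ and height at most $J$. Below, $\max_\sigma$ is taken over $\frac12\le\sigma\le\frac78$.

\begin{lemma}\label{lem:density}
Under the hypothesis of Theorem \ref{thm:nolind}, for $|\Re\xi|\le2$ and $\Re y\ge-2\epsilon$,
$$
\sum_{|m|\le Y,\ m\ne1}|P_m(\xi,y)|\preceq(\br\xi+\br y)^3\,Y^{\epsilon/2}\max_\sigma Y^{\kappa}M^{\sigma-\Re\xi}.
$$
\end{lemma}

\begin{proof}
Put $J=(T+|\xi|+|y|)(MY)^{\epsilon/10}$. Let $\sigma_m\le\frac78$ be the largest of $\frac12$ and the real parts of the zeros of $L(s,\psi_m)$ of height at most $4J$. Apply the Borel--Carath\'eodory and three circles theorems to $\log L$ on discs centered on the line $\Re v=2$. For any $\epsilon'>0$ this gives
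$$
L(v,\psi_m)^{\pm1}\ll(YJ)^{\epsilon'}\qquad(\Re v\ge\sigma_m+\epsilon,\ |\Im v|\le2J).
$$
In \eqref{eq:P}, move the segment $|\Im(v-\xi)|\le J$ to $\Re v=\sigma_m+4\epsilon$. The rest of the contour is negligible by the decay of $\breve V$. Thus $P_m\preceq(YJ)^{2k\epsilon'}M^{\sigma_m-\Re\xi}$.

Now sort the $\sigma_m$ into intervals of length $\epsilon$. Count the $m$ in the first interval trivially, and those in the others by \eqref{eq:density}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:nolind}}

Put $Q=D(N^5/D^8)^{1/24}$. For $D\le N\le D^{8/5}$ we have $D^{7/8}\le Q$ and $D^{1/2}N^{5/16}\le Q$. By \eqref{eq:Estar} and Step 1 of Lemma \ref{lem:rest}, it suffices to show that $S\preceq Q\ell^{1/4}$.

This time we subtract the beginning of both expansions \eqref{eq:two}, and set
$$
G=F-\sum_{d\le\sqrt M}F_d^+-\sum_{|m|\le\sqrt M}F_m^-.
$$
On each of the lines $\Re w=1+\epsilon$ and $\Re w=-\epsilon$, the function $G$ is the tail of one expansion minus the beginning of the other. Apply \eqref{eq:lambda} and Lemma \ref{lem:density} in dyadic ranges, treating $m=1$ as before. Since
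\begin{equation}\label{eq:kappa}
\frac\kappa2+\sigma-1=\frac{(1-\sigma)(2\sigma-1)}{2(2-\sigma)}\le\frac1{16},
\end{equation}
we find $G\preceq M^{1/16}\br w^{O(1)}$ on the first line, and $G\preceq(Mh)^{1/2}M^{1/16}\br w^{O(1)}$ on the second. Apply Phragm\'en--Lindel\"of to $(w-1)(2w-1)G(w)$, and from now on put $z=2w$. This gives
$$
\mathcal I_{1/2+\epsilon}[G]\preceq D^{1/2}N^{5/16}\ell^{1/4}\le Q\ell^{1/4}.
$$
Next, $\mathcal I_{1/2+\epsilon}[F_d^+]$ is a multiple of $\Psi(d/D)$, which vanishes because $d\le\sqrt M<D$.

It remains to bound the sum of $\mathcal I_b[F_m^-]$ over $m\ne1$ with $Y/2<|m|\le Y$, where $1\le Y\le\sqrt M$. These integrals do not depend on $b\in(\frac12,1)$. We use Lemma \ref{lem:density} and the inequalities $1-\sigma\le\kappa\le\frac83(1-\sigma)$.

If $Y\le M/D$, take $b=1-\epsilon$. The sum is
$$
\preceq D\max_\sigma Y^\kappa M^{\sigma-1}\ll D\max_\sigma(N/D)^\kappa N^{\sigma-1}\le D\max_\sigma(N^5/D^8)^{(1-\sigma)/3}=Q.
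$$

If $Y>M/D$, take $b=\frac12+\epsilon$. The sum is $\preceq D^{1/2}\max_\sigma Y^{\kappa-1/2}M^{\sigma-1/2}$. For each $\sigma$ this expression is monotonic in $Y$, so we need only check the endpoints of $\max(1,M/D)\le Y\le\sqrt M$. At $Y=\sqrt M$ it is $\ll D^{1/2}N^{5/16}$ by \eqref{eq:kappa}. At $Y=M/D\ge1$ it agrees with the bound in the previous case. At $Y=1$ with $M\le D$ it is at most $D^{7/8}$. Each of these is $\ll Q$, which proves the theorem.\qed

\end{document}
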